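\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}

\usepackage{amsmath,slashed}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ks}{\slashed{k}}
\newcommand{\ls}{\slashed{l}}
\newcommand{\qs}{\slashed{q}}
\newcommand{\kas}{\slashed{\kappa}}
\newcommand{\sbar}{\bar{\sigma}}
\newcommand{\DRp}{\overline{\rm DR}'}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Higgsino and gaugino pair production at the LHC beyond aNNLO+NNLL:\\
heavy-squark exchange at two loops in SUSY-QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The most precise predictions for higgsino and gaugino pair production combine
next-to-next-to-leading logarithmic (NNLL) resummation with an approximate
next-to-next-to-leading order (aNNLO) cross section. They use the two-loop coefficient of
the Drell-Yan process also for squark exchange and omit all two-loop squark and gluino
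diagrams. We remove both approximations from the squark-exchange amplitude at leading
power in the inverse squark mass, i.e.\ for squarks heavier than the produced pair and the
gluino. The invariant-mass distribution then factorizes to all orders into the Drell-Yan
one and a function of two matching coefficients. A supersymmetric Ward identity shows
that one of them is corrected, at any order, only by diagrams with closed quark or squark
loops. We calculate both coefficients analytically at two loops in full SUSY-QCD. This
raises the leading squark-exchange contributions to wino pair and bino-wino production to
exact NNLO+N$^3$LL accuracy, while the terms that survive for decoupled superpartners
follow at N$^3$LO+N$^3$LL. For degenerate squarks and $\alpha_s=0.08$, the two-loop
correction to the wino coefficient is 21\% of the one-loop correction, and the bino-wino
cross section increases by 0.4\%.
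\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

In the Minimal Supersymmetric (SUSY) Standard Model (MSSM) \cite{MSSM}, the electroweak
gauge and Higgs bosons have fermionic partners, the gauginos and higgsinos, which mix to
form charginos and neutralinos. These particles provide a dark matter candidate and lead
to gauge coupling unification even when the squarks are much heavier \cite{Split}. The LHC
experiments therefore continue to search for their direct production
\cite{CMS18,CMS26}. Squarks too heavy to be produced still matter in these searches. Their
exchange in the $t$- and $u$-channels interferes destructively with the $s$-channel and
reduces the wino cross section noticeably up to squark masses of 5 to 10 TeV
\cite{CMS18,Liu}.

The QCD and SUSY-QCD corrections to these processes were calculated at next-to-leading
order (NLO) in Ref.~\cite{NLO} and supplemented with next-to-leading logarithmic (NLL)
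threshold resummation in Ref.~\cite{NLL}. Fiaschi and Klasen reached aNNLO+NNLL accuracy
\cite{FK}. Their calculation is part of RESUMMINO \cite{Resummino} and is, to our
knowledge, still the most precise one. Its two-loop hard coefficient is that of the
Drell-Yan (DY) process, so that it does not contain the two-loop corrections specific to
squark exchange. The DY cross section itself is now known at N$^3$LO \cite{N3LO} and has
been matched to N$^3$LL resummation \cite{N3LL,Das}. These results carry over to other
$s$-channel processes such as Higgs-strahlung \cite{VH}, but not directly to processes
with a colored particle in the $t$-channel.

In this paper, we calculate the missing two-loop corrections to squark exchange for heavy
squarks, including all gluon, gluino, quark and squark loops. The main results are
Eqs.~(\ref{eq:ward}), (\ref{eq:R}) and (\ref{eq:main}). We use contact interactions of the
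type known from gluino decays in split SUSY \cite{GGS} and from neutralino-nucleon
scattering, where they have been matched at one loop \cite{KKS}. Our Ward identity adapts
the idea of the goldstino low-energy theorems \cite{Goldstino} to electroweak gauginos,
using the fact that a soft mass acts as the $D$-term of a background vector multiplet
\cite{Spurion}. Closed loops are organized as in general gauge mediation \cite{GGM}, and
one two-loop mass shift is taken from Ref.~\cite{AG}. We are not aware of an earlier
two-loop calculation of this amplitude. Our results are analytical, and we do not perform
convolutions with parton density functions (PDFs).

Sec.~\ref{sec:2} contains the factorization formula, the Ward identity, the two-loop
calculation and its matching to the existing predictions. We apply the results to
higgsinos in Sec.~\ref{sec:3} and to gauginos in Sec.~\ref{sec:4}, and we conclude in
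Sec.~\ref{sec:5}.

\section{Analytical approach}
\label{sec:2}

In Mellin space, the distribution in the invariant mass $M$ of the pair is a product of
two PDFs and a partonic cross section. At large Mellin moment $N$, the latter has the form
\cite{Threshold}
\beq
 \sigma_{q\bar q}^{\rm (res.)}=\sigma_{q\bar q}^{(0)}
 \sum_{n\geq0}\Big(\frac{\alpha_s}{2\pi}\Big)^n\mathcal{C}^{(n)}\,
 \exp\big[G^{(1)}\ln\bar N+G^{(2)}+\alpha_sG^{(3)}+\alpha_s^2G^{(4)}+\dots\big]
 \label{eq:res}
\eeq
with $\bar N=Ne^{\gamma_E}$. The functions $G^{(n)}$ of $\alpha_s\ln\bar N$ are the same
for all colorless final states and are known up to $G^{(4)}$ \cite{N3LL}. The only
unknown ingredient at N$^3$LL is the process-dependent coefficient $\mathcal{C}^{(2)}$.

We work at lowest order in the electroweak couplings $g$ and $g'$ and neglect quark Yukawa
couplings and squark mixing. The twelve colored chiral multiplets $(\phi_i,\psi_i)$ have
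soft masses $m_i$. The six left-handed squarks share the mass $m$, and the ratios
$r_i=m_i^2/m^2$ of the other six are arbitrary. We expand in $Q^2/m_i^2$, where $Q$ stands
for the partonic energy and for all other masses, including the gluino mass
$m_{\tilde g}$. The masses $m_i$ and the coupling $a=\alpha_s/(4\pi)$ of SUSY-QCD are
defined at the scale $\mu$ in the $\DRp$ scheme \cite{DRp}. As usual, we assume that
dimensional reduction to $d=4-2\eps$ respects supersymmetry at the order considered. The
color factors are $C_F=4/3$, $C_A=3$ and $T_F=1/2$.

\subsection{Factorization for heavy squarks}
\label{sec:2a}

In two-component notation \cite{DHM}, the gauginos couple through
\beq
 \mathcal{L}=-\sqrt2\,\lambda^AO^A+{\rm h.c.},\qquad O^A=\phi^\dagger t^A\psi,
\eeq
where $\lambda^A=(g\tilde W^a,g'\tilde B)$ and $t^A=(\tau^a/2,Y)$. We represent the quartic
squark coupling by the exchange of the auxiliary field $D$. The quark and squark
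propagators in a diagram with two external quarks then form one open matter line and a
number of closed matter loops. After the squarks are integrated out, the diagrams with
both gauginos on the open line give
\beq
 \mathcal{L}_{\rm eff}=\frac{1}{m^2}\,(\bar\lambda^A\sbar_\mu\lambda^B)\;
 \bar\psi\sbar^\mu\big(C_1\,t^At^B+C_2\,t^Bt^A\big)\psi
 \label{eq:Leff}
\eeq
for the left-handed quarks, with $C_1=1$ and $C_2=0$ at tree level. At leading power, the
coefficients are obtained with vanishing external momenta and $m_{\tilde g}=0$. We define
$C_\pm=C_1\pm C_2$.

Charged pairs are produced by an isotriplet operator of the colored fields. At dimension
three, chiral symmetry allows only the current $J^a_\mu=\bar\psi\sbar_\mu t^a\psi$. A closed
loop with a single wino vanishes by its isospin trace, and one with two winos gives an
isosinglet. For two winos, the triplet is therefore the commutator term in
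Eq.~(\ref{eq:Leff}) with the coefficient $C_-$. For a bino and a wino, the coefficient
$C_B$ is the sum of $C_+$ and of the diagrams with the bino on a closed loop. Adding $W$
exchange, we obtain the interaction
\beq
 J^{a\mu}\left[\frac{g^2(K^a_{W\mu}+K^a_{H\mu})}{M^2-m_W^2}
 -\frac{g^2C_-}{2m^2}K^a_{W\mu}
 +\frac{gg'C_B}{6m^2}\big(\bar{\tilde W}^a\sbar_\mu\tilde B+{\rm h.c.}\big)\right],
 \label{eq:int}
\eeq
where $K^c_{W\mu}=-i\eps^{abc}\bar{\tilde W}^a\sbar_\mu\tilde W^b$ and $K^a_{H\mu}$ are the
isospin currents of the winos and higgsinos. Since $J^a_\mu$ is conserved, it is not
renormalized, and it equals the isospin current of the full theory up to
$\mathcal{O}(1/m^2)$. Hence $C_-/m^2$ and $C_B/m^2$ are independent of $\mu$ and contain no
logarithms of $M/m$ at any order.

All colored particles now enter through the matrix element of $J^a_\mu$, as they do in
$\ell^\pm\nu$ production. The integration over the angles of the pair gives a transverse
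and a longitudinal tensor in its total momentum, and the latter drops out by current
conservation. To all orders in $\alpha_s$, and up to terms of order $1/m^4$ in the
amplitude, we thus have
\beq
 \frac{d\sigma(\tilde\chi^\pm_i\tilde\chi^0_j)}{dM^2}=\rho(M^2)\,
 \frac{d\sigma_{\rm DY}(\ell^\pm\nu)}{dM^2},
 \label{eq:fact}
\eeq
where $\rho$ is the ratio of the transverse tensors,
\beq
 \rho=\lambda^{1/2}(1,\nu_i,\nu_j)\Big\{\big(|c_L|^2+|c_R|^2\big)
 \Big[1-\frac{\nu_i+\nu_j}{2}-\frac{(\nu_i-\nu_j)^2}{2}\Big]
 +6\sqrt{\nu_i\nu_j}\,{\rm Re}(c_Lc_R^*)\Big\}.
 \label{eq:rho}
\eeq
Here $\lambda(1,\nu_i,\nu_j)$ is the K\"all\'en function, and $\nu_{i,j}$ are the squared
chargino and neutralino masses divided by $M^2$. With the usual mixing matrices $U$, $V$
and $N$, the last in the basis $(\tilde B,\tilde W^3,\tilde H_d,\tilde H_u)$,
Eq.~(\ref{eq:int}) gives
\begin{align}
 c_L&=\sqrt2\,V_{i1}\big[N^*_{j2}(1-\eta C_-)-\tfrac13t_WN^*_{j1}\,\eta C_B\big]-V_{i2}N^*_{j4},
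 \nonumber\\
 c_R&=\sqrt2\,U^*_{i1}\big[N_{j2}(1-\eta C_-)+\tfrac13t_WN_{j1}\,\eta C_B\big]+U^*_{i2}N_{j3},
 \label{eq:cLR}
\end{align}
where $t_W=g'/g$ and $\eta=(M^2-m_W^2)/(2m^2)$. Equation~(\ref{eq:fact}) also holds at
fixed rapidity and transverse momentum of the pair and with cuts on additional jets. It
remains to calculate $C_+$, $C_B$ and $C_-=C_+-2C_2$.

\subsection{Supersymmetric Ward identity}
\label{sec:2b}

Consider the SUSY transformation with parameter $\zeta$ and $\bar\zeta=0$, under which
$\delta\phi=\sqrt2\zeta\psi$, $\delta\phi^\dagger=0$ and
$\delta\bar\psi=i\sqrt2(D_\mu\phi)^\dagger\zeta\sigma^\mu$. For $m_{\tilde g}=0$, only the
squark masses break the invariance of the action $S$. With $O_i=\phi_i^\dagger\psi_i$, a
constant spinor $\bar\lambda$ and a Fierz transformation, one finds
\beq
 \delta S=-\sqrt2\sum_im_i^2\int d^4x\,\zeta O_i,\qquad
 \delta(\bar\lambda\bar O^a)=\frac{\bar\lambda\sbar^\mu\zeta}{\sqrt2}
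 \big[J^a_\mu-i\partial_\mu(\phi^\dagger t^a\phi)\big],
\eeq
where $J_\mu^a$ now includes its squark part. The Ward identity for the gauge-invariant
correlator of $\bar\lambda\bar O^a(0)$ and $J^b_\nu(x')$ is therefore
\begin{align}
 &\frac{\bar\lambda\sbar^\mu\zeta}{2}
 \big\langle[J^a_\mu-i\partial_\mu(\phi^\dagger t^a\phi)](0)\,J^b_\nu(x')\big\rangle
 +\frac{1}{\sqrt2}\big\langle\bar\lambda\bar O^a(0)\,\delta J^b_\nu(x')\big\rangle\nonumber\\
 &\qquad=i\sum_im_i^2\int d^4x\,
 \big\langle\bar\lambda\bar O^a(0)\,\zeta O_i(x)\,J^b_\nu(x')\big\rangle .
 \label{eq:WI}
\end{align}

We take the squark masses to infinity at fixed $r_i$ and $x'\neq0$. Each operator is then
replaced by operators of the light fields with the same quantum numbers. The operators
$O^a$ and $O_i$ have dimension $5/2$. Lorentz invariance and the $R$ symmetry of the
massless gluino allow light counterparts only from dimension $9/2$ on. Similarly, chiral
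symmetry allows a counterpart of $\phi^\dagger t^a\phi$ only from dimension four on. All
these operators are thus of order $1/m^2$, up to logarithms, and so is $\delta J^b_\nu$,
which is a derivative of $O^b$. On the left-hand side of Eq.~(\ref{eq:WI}), only the
non-zero correlator $\langle J^a_\mu J^b_\nu\rangle$ survives.

On the right-hand side, $m_i^2O_i$ is of order one. Its short-distance product with
$J^b_\nu$ integrates to a fermionic isotriplet of dimension $7/2$, which has no light
counterpart of this or lower dimension. Unless $|x|\sim1/m$, the correlator is therefore
suppressed by the factor $1/m^2$ from $\bar O^a(0)$. The remaining region gives the same
operator product that defines Eq.~(\ref{eq:Leff}). When $\sum_im_i^2O_i$ lies on the open
line, it acts as $m^2$ times the unit matrix, and the result is
$\frac12(\bar\lambda\sbar^\mu\zeta)J^a_\mu$ times $C_1+C_2$. We denote by $w_i$ the
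corresponding coefficient when $O_i$ lies on a closed loop. Comparing the two sides of
Eq.~(\ref{eq:WI}) gives the first of the relations
\beq
 C_+=1-\sum_im_i^2w_i,\qquad C_B=C_++6m^2\sum_iY_iw_i .
 \label{eq:ward}
\eeq
The second holds because the bino couples to $\sum_iY_iO_i$, with $Y_i=1/6$, $-2/3$ and
$1/3$ for the multiplets $Q$, $U^c$ and $D^c$.

Equation~(\ref{eq:ward}) is valid to all orders in any scheme that respects the Ward
identity. It shows that all corrections without closed matter loops cancel in $C_+$ and
$C_B$. In particular, neither has a one-loop term. At two loops we only need the diagrams
for $C_2$ and the closed-loop diagrams for $C_+$.

\subsection{Box diagrams at two loops}
\label{sec:2c}

We set $m=1$ and use Euclidean loop momenta $k$ and $l$, with $q=l-k$ and
\beq
 x=k^2,\quad y=l^2,\quad z=q^2,\quad s=k\cdot l,\quad\Delta=xy-s^2,\quad P_x=\frac{1}{1+x}.
\eeq
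The measure $\int_k=(\mu^2e^{\gamma_E})^\eps\int d^dk/\pi^{d/2}$ reduces in four dimensions
to $\int x\,dx$ times an angular average. We write $L_\mu=\ln(\mu^2/m^2)$ and
$L_\eps=1/\eps+L_\mu$.

The fermion and squark propagators are $-i\ks/x$ and $P_x$. The gluon propagator in Landau
gauge is $T_{\mu\nu}/z$ with $T_{\mu\nu}=\delta_{\mu\nu}-q_\mu q_\nu/z$. Apart from couplings
and color, the gluon vertices are $-i\gamma_\mu$ and $-(k+l)_\mu$, the gluino vertex is
$-\sqrt2$, and $D$ exchange gives $-1$. The vector
$\kappa_\mu=T_{\mu\nu}k_\nu=T_{\mu\nu}l_\nu$ satisfies $\kappa^2=\Delta/z$. With the
right-handed spinor $\chi=\sqrt2\bar\lambda$, the tree diagram is
$(\bar\psi\chi)(\bar\chi\psi)$. After averaging over the orientation of the loop momenta, a
Fierz transformation gives
\beq
 (\bar\psi\Gamma\psi)(\bar\chi\Gamma'\chi)\to-\tfrac12\langle\Gamma\Gamma'\rangle\,
 (\bar\psi\chi)(\bar\chi\psi),\qquad\langle\dots\rangle=\tfrac14{\rm tr}(\dots).
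 \label{eq:fierz}
\eeq

Along the open line, the vertices of $\lambda$ and $\tilde g$ turn a quark into a squark,
and those of $\bar\lambda$ and $\bar{\tilde g}$ turn it back. A massless gluino joins one
vertex of each kind. In $C_2$ the vertex of $\bar\lambda$ precedes that of $\lambda$, so the
only one-loop diagram is the box with the sequence
$\tilde g\,\bar\lambda\,\lambda\,\bar{\tilde g}$. It has $\Gamma=i\ks/x$ and
$\Gamma'=-i\ks/x$ and equals $-aC_F\int_0^\infty dx\,P_x^2=-aC_F$. We therefore write
\beq
 C_2=-aC_F\,(1+aR)+\mathcal{O}(a^3).
\eeq

We label the five segments of the open line in the box by $0,\dots,4$, where $1$ and $3$
are squarks, and the gluino by $g$. The two-loop diagrams are of three kinds: self-energy
insertions, a gluon or $D$ exchanged between two different segments, and the sequence
$\tilde g\,\bar\lambda\,\tilde g\,\bar{\tilde g}\,\lambda\,\bar{\tilde g}$ with two crossed
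gluinos, labeled $\times$. Every other diagram with two gluinos is a self-energy insertion.
A diagram of the last two kinds contributes its color factor times $\int_k\int_l\omega$ to
$R$. Up to mirror images, the integrands are
\begin{align}
 \omega_{01}&=2\langle\ks\qs\kas\ks\rangle\frac{P_x^2P_y}{x^2z^2}=0,\nonumber\\
 \omega_{02}&=T_{\mu\nu}\langle\ks\qs\gamma_\mu\ks\gamma_\nu\ls\rangle\frac{P_xP_y}{x^2yz^2}
 =(4\Delta-3x\,l\cdot q)\frac{P_xP_y}{x^2yz^2},\nonumber\\
 \omega_{03}&=2\langle\ks\qs\kas\ls\rangle\frac{P_xP_y^2}{xyz^2}
 =-2\Delta\frac{P_xP_y^2}{xyz^2},\nonumber\\
 \omega_{04}&=T_{\mu\nu}\langle\gamma_\nu\qs\ks\qs\gamma_\mu\ls\rangle\frac{P_y^2}{xyz^3}
 =(4\kappa^2-3s)\frac{P_y^2}{xyz^2},\nonumber\\
 \omega_{0g}&=-T_{\mu\nu}\langle\ls\gamma_\nu\ks\qs\gamma_\mu\ls\rangle\frac{P_y^2}{xy^2z^2}
 =-3\,k\cdot q\,\frac{P_y^2}{xyz^2},\nonumber\\
 \omega_{12}&=-\omega_{1g}=2\langle\ks\ks\kas\ls\rangle\frac{P_x^2P_y}{x^2yz}
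 =2\Delta\frac{P_x^2P_y}{xyz^2},\nonumber\\
 \omega_{13}&=s\Big(\frac{4\Delta}{z^2}-1\Big)\frac{P_x^2P_y^2}{xy},\nonumber\\
 \omega_{2g}&=-T_{\mu\nu}\langle\ks\gamma_\mu\ls\ks\gamma_\nu\ls\rangle\frac{P_xP_y}{x^2y^2z}
 =(4\Delta-3xy)\frac{P_xP_y}{x^2y^2z},\nonumber\\
 \omega_\times&=-\langle\gamma_\mu\ls\ks\gamma_\mu\ls\ks\rangle\frac{P_xP_yP_z}{x^2y^2}
 =-4s^2\frac{P_xP_yP_z}{x^2y^2}.
 \label{eq:omega}
\end{align}
The last line comes from the spinor structure
$(\bar\psi\ls\ks\chi)(\bar\chi\ls\ks\psi)$. Only $\omega_{0g}$ has an ultraviolet
divergence, and its divergent subdiagram is proportional to the unit Dirac matrix. All
poles will cancel under the one-loop integral, so that Eq.~(\ref{eq:fierz}) can be used in
four dimensions.

\begin{table}
\caption{Contributions to $R$ other than self-energies. The weight is the color factor
times the number of mirror images, with $C_x=C_F-C_A/2$. The third column is the integrand
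of $\int dx\,dy$ after angular averaging.}
\label{tab:1}
\begin{ruledtabular}
\begin{tabular}{cccc}
Diagram & Weight & $xy\,\overline{\omega}$ & Integral\\
\hline
$02$ & $2C_x$ & $3\theta(x-y)\,yP_xP_y/x^2$ & $3\zeta_2-3$\\
$03$ & $2C_x$ & $-\frac32(v/u)P_xP_y^2$ & $-3/2$\\
$12$ & $2C_F$ & $\frac32(v/u)P_x^2P_y$ & $3/2$\\
$1g$ & $-C_A$ & $-\frac32(v/u)P_x^2P_y$ & $-3/2$\\
$13$ & $C_F$ & $2(v^2/u)P_x^2P_y^2$ & $14-8\zeta_2$\\
$2g$ & $-C_A/2$ & $-(v/u^2)P_xP_y$ & $2-2\zeta_2$\\
$0g$ & $C_A$ & see text & $3L_\eps+3$\\
$04$ (subtracted) & $C_F$ & see text & $2$\\
$\times$ & $C_x$ & see text & $3-\zeta_2-2\mathcal{S}$
\end{tabular}
\end{ruledtabular}
\end{table}

We perform the angular averages with the Gegenbauer technique \cite{CKT}. For
$u=\max(x,y)$ and $v=\min(x,y)$, they are
\beq
 \overline{1/z}=\frac1u,\quad\overline{l\cdot q/z^2}=\frac{\theta(y-x)}{y},\quad
 \overline{\Delta/z}=\frac{v(3u-v)}{4u},\quad\overline{\Delta/z^2}=\frac{3v}{4u},\quad
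 \overline{s\Delta/z^2}=\frac{v^2}{2u}.
\eeq
This gives the first six rows of Tab.~\ref{tab:1}. Apart from rational integrals, their
radial integrations require only
\beq
 \int_0^\infty dx\,\frac{\ln(1+x)}{x(1+x)^2}
 =\int_0^\infty dx\,\frac{x-\ln(1+x)}{x^2(1+x)}=\zeta_2-1 .
 \label{eq:rad}
\eeq

In diagram $0g$, the $d-1$ gluon polarizations and the $2\eps$ scalars of dimensional
reduction add up to the factor three in Eq.~(\ref{eq:omega}). The subintegral is
$-\int_kk\cdot q/(xz^2)=L_\eps+1-\ln y$, and the logarithm drops out because
$\int dy\,P_y^2\ln y=0$.

Diagram $04$ is the only one in Tab.~\ref{tab:1} with a counterpart in the effective
theory, and we use the same infrared cutoff on $z$ in both. We insert
$4\kappa^2-3s=y-4(l\cdot q)^2/z+3\,l\cdot q$ and average over the angle between $l$ and $q$.
With $u$ and $v$ now the larger and smaller of $y$ and $z$, the cutoff can be removed, and
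\beq
 \int_k\int_l\omega_{04}=\int_0^\infty dy\,P_y^2\int_0^\infty\frac{dz}{z}
 \Big(\frac{3v}{2u}-\frac{yv}{u^2}\Big)=\frac32 .
\eeq
In the effective theory, the gluon and the $\eps$-scalars multiply the local vertex by
$(d-1)(d-4)/d$ and $(d-2)(4-d)/d$, respectively, times $aC_F\int_qz^{-2}$. The ultraviolet
pole turns their sum into $-aC_F/2$. Subtracting it gives the entry $3/2+1/2=2$.

For the crossed diagram and for Sec.~\ref{sec:2d}, we need the vacuum integrals
\beq
 I_1=\int_kP_x,\quad I_2=\int_k\int_l\frac{P_xP_y}{z},\quad I_3=\int_k\int_lP_xP_yP_z,\quad
 V_{np}=\int_k\int_l\frac{P_z}{x^ny^p}.
\eeq
In units of $(\mu^2e^{\gamma_E})^{2\eps}\Gamma^2(1+\eps)/[(1-\eps)(1-2\eps)]$ and up to
$\mathcal{O}(\eps)$, they are \cite{DT}
\begin{gather}
 I_1^2=\frac{1}{\eps^2}-\frac1\eps-1,\qquad I_2=-\frac{1}{\eps^2},\qquad
 I_3=-\frac{3}{2\eps^2}+2\mathcal{S},\nonumber\\
 V_{11}=-\frac{1}{2\eps^2}-\zeta_2,\qquad V_{12}=(1-2\eps)V_{11},\qquad
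 V_{22}=-2(1+\eps)V_{12},
 \label{eq:masters}
\end{gather}
where $\mathcal{S}=\sqrt3\,{\rm Cl}_2(\pi/3)\simeq1.75793$. Inserting $2s=(1+x+y)-(1+z)$ and
taking partial fractions, we find the finite result
\beq
 \int_k\int_l\omega_\times=-\big(V_{22}+2V_{12}-V_{11}+I_1^2+I_3\big)=3-\zeta_2-2\mathcal{S}.
\eeq

We turn to the self-energies. The bare inverse propagators are $1+x+a\Pi$ for the squark
(cf.\ Eq.~(4.7) of Ref.~\cite{Martin}) and $i\ks(1+a\Sigma)$ for the quark and gluino, with
\begin{align}
 \Pi&=C_F\big[2-(1+x)L_\eps+3(x-1/x)\ln(1+x)-2x\ln x\big],\nonumber\\
 \Sigma_q&=C_F+C_F\big[L_\eps+F(x)\big],\qquad
 \Sigma_{\tilde g}=C_A+T_F\sum_i\big[L_\eps-\ln r_i+F(x/r_i)\big].
 \label{eq:se}
\end{align}
The first terms of $\Sigma_q$ and $\Sigma_{\tilde g}$ are due to the $\eps$-scalars. The
function
\beq
 F(t)=2+\frac1t-\Big(1+\frac1t\Big)^2\ln(1+t),\qquad F(0)=\frac12,
\eeq
describes a loop of a squark and a massless fermion. Each insertion is integrated with the
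one-loop weight $dx\,P_x^2$. We define $e(r)=\int_0^\infty dx\,P_x^2F(x/r)$, for which
integration by parts gives $e(1)=0$. Using also Eq.~(\ref{eq:rad}), the contributions to
$R$ are
\begin{align}
 \text{two squarks:}&\quad2C_F(L_\eps-6+3\zeta_2),\nonumber\\
 \text{internal quark:}&\quad-C_F(L_\eps+1),\nonumber\\
 \text{external quarks:}&\quad-C_F(L_\eps+\tfrac12),\nonumber\\
 \text{gluino:}&\quad-C_A-T_F\sum_i\big[L_\eps-\ln r_i+e(r_i)\big].
 \label{eq:seR}
\end{align}
The gluon loops on the external quarks are the same in both theories and cancel in the
matching.

The poles in Tab.~\ref{tab:1} and Eq.~(\ref{eq:seR}) add up to $(3C_A-12T_F)/\eps$ and are
removed by the renormalization of $a$. The result is
\begin{align}
 R={}&C_F\Big(3\zeta_2-\frac12-2\mathcal{S}\Big)
 +C_A\Big(\frac{11}{2}-\frac32\zeta_2+\mathcal{S}+3L_\mu\Big)\nonumber\\
 &-T_F\sum_i\big[L_\mu-\ln r_i+e(r_i)\big].
 \label{eq:R}
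\end{align}

Besides the cancellation of the poles, the calculation passes two checks on its finite
terms. First, in dimensional regularization the entries $04$ and $0g$ become $3$ and
$3L_\eps+1$, and the $\eps$-scalar terms in Eq.~(\ref{eq:se}) are absent. This shifts $R$ by
$2C_F-C_A$. The shift is canceled by the known factors $1+a(C_A-C_F)$ and $1-aC_F$ that
convert the squared gluino and gaugino Yukawa couplings to that scheme \cite{MV}. Second,
Eq.~(\ref{eq:ward}) requires $\mathcal{S}$ to cancel in $C_1+C_2$ in the absence of closed
loops. In units of $a^2C_FC_xI_3$, the crossed diagram contributes $+1$ to $C_2$. In $C_1$,
the squark self-energy with two crossed $D$ lines contributes $+1$, and each of the two
diagrams with a $D$ line crossing a gluino contributes $-1$, so that the sum vanishes.

\subsection{Closed matter loops}
\label{sec:2d}

At two loops, a closed matter loop enters $C_+$ only as a self-energy in a one-loop diagram.
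We therefore multiply the gluon, gluino and $D$ propagators in the one-loop diagrams by
functions $f_1(x)$, $f_{1/2}(x)$ and $f_0(x)$, where $f_1$ includes the $\eps$-scalars. The
gluon correction to the gaugino vertex vanishes in Landau gauge, since the squark and gluon
momenta are equal. The squark self-energy at zero momentum, the external quarks and the box
give, in this order,
\begin{align}
 C_+-1&=-aC_F\int_k\Big[\frac{3f_1-4f_{1/2}}{x}+f_0P_x\Big]-aC_F\int_kf_{1/2}P_x^2
 -aC_F\int_kf_{1/2}\frac{P_x^2}{x}\nonumber\\
 &=aC_F\int_k(f_0-f_{1/2})\frac{P_x}{x}-aC_F\int_k\frac{3f_1-4f_{1/2}+f_0}{x}.
 \label{eq:Cf}
\end{align}
In $d$ dimensions, the last two terms of the first line carry a factor $4/d$, and the
exchange of a gluon or $\eps$-scalar between the external quarks adds a term proportional
to $4/d-1$. These modifications cancel for equal functions $f$. For unequal ones they leave
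$\eps$ times an ultraviolet-convergent integral, which can be dropped. For
$f_1=f_{1/2}=f_0$, Eq.~(\ref{eq:Cf}) vanishes, which confirms Eq.~(\ref{eq:ward}) at one loop.

The last term in Eq.~(\ref{eq:Cf}) is $-\delta m^2/m^2$, where $\delta m^2$ is the two-loop
mass shift that heavy scalars with massless fermionic partners induce for a massless
squark. In the $\DRp$ scheme it is given by Eq.~(13) of Ref.~\cite{AG}. With
$\ln4\pi-\gamma_E$ absorbed in $\mu$, it reads
\beq
 \delta m^2=-4a^2C_FT_F\sum_im_i^2\Big(\ln\frac{\mu^2}{m_i^2}+2\zeta_2-2\Big).
\eeq
For the other term, Eq.~(\ref{eq:se}) and the squark bubble in the $D$ propagator give
$f_0-f_{1/2}=aT_F\sum_i[F(x/r_i)-F_0(x/r_i)]$ with
$F_0(t)=-\int_0^1d\alpha\,\ln[1+\alpha(1-\alpha)t]$. Since all other two-loop diagrams cancel
by Eq.~(\ref{eq:ward}), we obtain $C_+=1+a^2C_FT_F\sum_iH(r_i)$ with
\beq
 H(r)=4r\big(L_\mu-\ln r+2\zeta_2-2\big)
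 +\int_0^\infty\frac{dx}{1+x}\big[F(x/r)-F_0(x/r)\big].
 \label{eq:H}
\eeq
For $r=1$, we use $L_\eps+F=(1+1/x)\int_lP_y/z+I_1/x$ and $L_\eps+F_0=\int_lP_yP_z$. The
integral in Eq.~(\ref{eq:H}) then equals $V_{12}+I_1^2-I_2+I_3=2\mathcal{S}-1-\zeta_2$, so that
\beq
 H(1)=4L_\mu+7\zeta_2-9+2\mathcal{S}.
\eeq

The diagrams with a bino on the closed loop need not be calculated. At two loops, $w_i$
depends on no squark mass other than $m_i$ and $m$, and Eq.~(\ref{eq:ward}) holds for any
number of flavors with any masses. It follows that $m_i^2w_i=-a^2C_FT_FH(r_i)$. A change in
the subtraction of $O_i$ would shift all $w_i$ by the same constant, which drops out of
$C_B$ because $\sum_iY_i=0$.

\subsection{Hard matching coefficients}
\label{sec:2e}

Collecting the results, the coefficients in Eq.~(\ref{eq:cLR}) are
\begin{align}
 C_-&=1+2aC_F+a^2C_F\Big[2R+T_F\sum_iH(r_i)\Big]+\mathcal{O}(a^3),\nonumber\\
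 C_B&=1+a^2C_FT_F\sum_i\Big(1-\frac{6Y_i}{r_i}\Big)H(r_i)+\mathcal{O}(a^3),
 \label{eq:main}
\end{align}
with $R$ and $H$ from Eqs.~(\ref{eq:R}) and (\ref{eq:H}). The renormalization group
equations $da/d\ln\mu^2=-(3C_A-12T_F)a^2$ and $dm^2/d\ln\mu^2=4a^2C_FT_F\sum_im_i^2$ confirm
that $C_-/m^2$ and $C_B/m^2$ do not depend on $\mu$. The squared pole mass is
$m^2[1+2aC_F+\mathcal{O}(a^2)]$, and its two-loop term is available in Ref.~\cite{Martin}.

By Eq.~(\ref{eq:fact}), the hard function in Eq.~(\ref{eq:res}) is the DY one times
$\rho/\rho^{(0)}$, where $\rho^{(0)}$ is evaluated at $C_-=C_B=1$. Expanding
$\rho/\rho^{(0)}=1+\sum_n(\alpha_s/2\pi)^n\delta^{(n)}$ in the coupling used there gives
\beq
 \mathcal{C}^{(2)}=\mathcal{C}^{(2)}_{\rm DY}+\delta^{(1)}\mathcal{C}^{(1)}_{\rm DY}+\delta^{(2)}.
 \label{eq:C2}
\eeq
The aNNLO approximation of Ref.~\cite{FK} keeps only the first term. In practice, it is
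better to leave $\rho$ unexpanded and to evaluate it at $\mu=m$, which avoids large
logarithms from the running coupling. Since Eq.~(\ref{eq:fact}) is not restricted to large
$N$, it also supplies the NNLO terms that are regular at threshold, in all partonic
channels.

The full mass dependence known at NLO is retained with the matching
\beq
 d\sigma=\rho\,d\sigma_{\rm DY}^{\rm N^3LO+N^3LL}
 +\big[d\sigma-\rho\,d\sigma_{\rm DY}\big]^{\rm aNNLO+NNLL}.
 \label{eq:match}
\eeq
Here $d\sigma_{\rm DY}$ is the QCD result \cite{N3LO,Das}. Both terms in the bracket are
evaluated with the prescription of Ref.~\cite{FK} and the same definition of the squark
mass. In Eq.~(\ref{eq:match}), the terms that survive for decoupled squarks and gluinos are
accurate to N$^3$LO+N$^3$LL, and the leading squark-exchange terms to NNLO+N$^3$LL.

Two kinds of $\mathcal{O}(\alpha_s^2)$ terms are not improved. The first are the higher powers
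of $Q^2/m^2$ in squark exchange. The second are squark and gluino loops in the DY cross
section itself. These are common to leptons, higgsinos and gauginos, cancel in the ratio
$\rho$, and vanish as a power for $M\ll m_{\tilde g},m$.

\section{Results for higgsino pair production}
\label{sec:3}

Pure higgsinos do not couple to the light quarks and their superpartners. Their production
is an $s$-channel process, and the improvement over aNNLO+NNLL follows from the known DY
results in the same way as for Higgs-strahlung \cite{VH}. We record it here as the
reference for the gaugino case.

\subsection{Invariant-mass distributions}

For degenerate higgsinos of mass $m_\chi$ and velocity $\beta=(1-4m_\chi^2/M^2)^{1/2}$, the
sum of Eq.~(\ref{eq:rho}) over the two neutralinos is
\beq
 \rho_{\tilde H}=\beta(3-\beta^2).
\eeq
The pairs $\tilde\chi^+_1\tilde\chi^-_1$ and $\tilde\chi^0_1\tilde\chi^0_2$ also couple through
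vector currents. Their distributions are $\beta(3-\beta^2)/2$ times the neutral-current DY
distribution of a massless Dirac fermion with the same couplings, which is likewise known
at N$^3$LO \cite{N3LO}.

\subsection{Total cross sections}

The total charged-current cross section is
\beq
 \sigma_{\tilde H}=\int_{4m_\chi^2}dM^2\,\beta(3-\beta^2)\,\frac{d\sigma_{\rm DY}}{dM^2}.
 \label{eq:sigH}
\eeq
The weight depends neither on $\alpha_s$ nor on the renormalization and factorization
scales. The $K$ factor and the relative scale variation of $\sigma_{\tilde H}$ are therefore,
at each order, weighted averages of those of the DY distribution above $M=2m_\chi$.

\section{Results for gaugino pair production}
\label{sec:4}

For twelve degenerate squarks and $\mu=m$, one has $R=95/6-\zeta_2/2+\mathcal{S}/3$, and
Eq.~(\ref{eq:main}) becomes
\begin{align}
 C_-&=1+\frac83a+\Big(\frac{164}{3}\zeta_2+\frac{152}{9}\mathcal{S}-\frac{268}{9}\Big)a^2
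 \simeq1+2.667\,a+89.83\,a^2,\nonumber\\
 C_B&=1+8\big(7\zeta_2-9+2\mathcal{S}\big)a^2\simeq1+48.24\,a^2 .
 \label{eq:deg}
\end{align}
For $\alpha_s(m)=0.08$, which is typical of squarks of several TeV, the one- and two-loop
corrections to $C_-$ are 1.70\% and 0.36\%. The two-loop correction to $C_B$ is 0.20\%.

\subsection{Invariant-mass distributions}

For a charged and a neutral wino of equal mass, Eq.~(\ref{eq:rho}) gives
\beq
 \rho_{\tilde W}=2\beta(3-\beta^2)\,(1-\eta C_-)^2 .
 \label{eq:wino}
\eeq
The term linear in $\eta$ is exact, while the quadratic one is of the same order as the
neglected power corrections. At $\eta=1/8$, i.e.\ $M\simeq m/2$, the last factor lowers the
distribution by 23\% at tree level. The one- and two-loop terms of $C_-$ lower it by a
further 0.5\% and 0.1\%.

For wino-like $\tilde\chi^+_1\tilde\chi^-_1$ pairs, the term $-g^2C_-J^{3\mu}K^3_{W\mu}/(2m^2)$
is added to photon and $Z$ exchange. The isosinglet operators create the pair in a state of
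even charge conjugation. They do not interfere with the vector current after the angular
integration and enter only at order $1/m^4$. The same coefficient $C_-$ therefore controls
the leading squark effect in this channel.

A pure bino and a charged wino are produced only by squark exchange. For real gaugino mass
parameters of equal (upper sign) or opposite (lower sign) signs, we find
\beq
 \rho_{\tilde B\tilde W}=\frac29\,t_W^2\,\eta^2\,C_B^2\,\lambda^{1/2}(1,\nu_i,\nu_j)
 \big[2-\nu_i-\nu_j-(\nu_i-\nu_j)^2\mp6\sqrt{\nu_i\nu_j}\big].
\eeq
In terms of the running squark mass, the NLO $K$ factor of this process is thus exactly
the DY one at leading power. The first deviation occurs at NNLO and amounts to
$C_B^2-1=0.4\%$ for the parameters above. For comparison, Ref.~\cite{FK} finds a scale
uncertainty of about $\pm0.5\%$ for the wino invariant-mass distribution.

\subsection{Total cross sections}

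Integrating Eq.~(\ref{eq:wino}) gives, for winos and higgsinos of the same mass,
\beq
 \frac{\sigma_{\tilde W}}{2\sigma_{\tilde H}}
 =1-C_-\,\frac{\langle M^2\rangle-m_W^2}{m^2}+\mathcal{O}\Big(\frac{Q^4}{m^4}\Big),
 \label{eq:ratio}
\eeq
where $\langle M^2\rangle$ is the average with the integrand of Eq.~(\ref{eq:sigH}). This
relation holds to all orders in $\alpha_s$. The squark loops in the DY cross section cancel
in it, so that Eq.~(\ref{eq:main}) provides its complete two-loop SUSY-QCD coefficient. The
PDFs, and with them the charge of the final state, enter only through
$\langle M^2\rangle$. Since $\langle M^2\rangle>4m_\chi^2$, the squarks decouple slowly, as
observed at NLO in Refs.~\cite{CMS18,Liu}. By Eq.~(\ref{eq:deg}), both loop corrections
strengthen the destructive interference at a fixed running mass $m(m)$.

\section{Conclusion}
\label{sec:5}

We have calculated the two-loop SUSY-QCD corrections to squark exchange in
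chargino-neutralino and wino pair production at leading power in the inverse squark mass. A
supersymmetric Ward identity removes, to all orders, the corrections without closed matter
loops from the bino-wino amplitude. It reduces the wino amplitude to these closed loops and
a small set of box diagrams, which we have evaluated analytically. The results replace the
Drell-Yan approximation to the two-loop hard coefficient by its exact value in this limit.
Together with the known Drell-Yan cross section, they extend the aNNLO+NNLL predictions to
NNLO+N$^3$LL for the leading squark-exchange terms and to N$^3$LO+N$^3$LL for decoupled
squarks and gluinos. For degenerate squarks, the new two-loop terms change the cross
sections by one to four per mille in the examples above, which quantifies a previously
unknown error of the aNNLO approximation.

The calculation does not cover squarks that are comparable in mass to the produced pair or
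to the gluino, as in the gaugino benchmark of Ref.~\cite{FK}. That region requires the
two-loop amplitudes with their full mass dependence. The two-loop squark and gluino
corrections to the Drell-Yan process and a numerical implementation of
Eq.~(\ref{eq:match}) also remain for future work.

\end{document}
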